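\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\om}{\omega}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Asymptotic null varieties do not determine convex bodies in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Here we find the dimensions in which a smooth, positively curved convex body can be recovered from the leading asymptotics of the complex zeros of its Fourier transform. By a theorem of Kobayashi, these asymptotics amount to two functions on the sphere: the width, and the ratio of the Gauss curvatures at antipodal points. In the plane the two functions determine the body up to translation. Our main theorem shows that this fails in every dimension $n\geq 4$, whatever the width function. In particular, there are non-congruent real analytic bodies of constant width, arbitrarily close to a ball, with the same curvature ratio. In dimension three uniqueness follows from a known Liouville theorem, so the threshold is sharp.
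\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide, in every dimension, whether a convex body is determined by the leading asymptotics of its null variety. The \emph{null variety} of $K\subset\R^n$ is the set of zeros in $\C^n$ of
\[
\widehat{1_K}(\zeta)=\int_K e^{ix\cdot\zeta}\,dx .
\]
It arises in the Pompeiu problem and in phase retrieval. If $K$ is smooth and positively curved, the large zeros on the complex line through a real unit vector $\om$ lie close to an arithmetic progression. The spacing of the progression gives the width $w_K(\om)$. Its distance from the real axis then gives the ratio $\rho_K(\om)$ of the Gauss curvatures at the two boundary points with normals $-\om$ and $\om$. We study the following question.

\smallskip
\noindent\emph{Do the functions $w_K$ and $\rho_K$ determine $K$ up to translation?}
\smallskip

Our main theorem shows that the answer is yes for $n\leq3$ and no for $n\geq4$. For $n\geq 4$ we construct non-congruent pairs of bodies with any prescribed admissible width function. The question is one of uniqueness for a fully nonlinear elliptic equation for the odd part of the support function. We show that the linearizations of this equation approximate, up to a constant factor, essentially arbitrary linear elliptic operators with even coefficients. For $n\geq4$ one such operator annihilates a cubic spherical harmonic, and we turn this null solution into two solutions of the nonlinear equation.

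The literature on the question starts with Kobayashi \cite{Kob89,Kob94}, who asked whether the null variety determines a convex body. In \cite{Kob89} he derives the asymptotics above in all dimensions, and he solves the smooth planar case by recovering $K$ from $w_K$ and $\rho_K$. In \cite{Bianchi} Bianchi proves the asymptotics under finite smoothness, applies them to the covariogram problem, and records Kobayashi's problem as open for $n\geq3$. To our knowledge it was not known whether the recovery from $w_K$ and $\rho_K$ extends to $n\geq4$. The related problem in which the sum of the antipodal curvature functions replaces their ratio is that of width and brightness; see \cite{Howard}.

Uniqueness for elliptic curvature equations in $\R^3$ goes back to Alexandrov \cite{Alex}; see also \cite{GWZ}. In \cite{HNY} Han, Nadirashvili and Yuan prove that homogeneous solutions of order one of uniformly elliptic equations in $\R^3$ are linear. The three-dimensional part of our theorem is a direct consequence, and we include it only to show that the threshold is sharp. The function $(x_1^2+x_2^2-x_3^2-x_4^2)/|x|$ shows that their theorem fails in $\R^4$. That function is even, whereas the difference of two support functions with the same width is odd. Moreover, such an example solves \emph{some} linear equation, while here the nonlinear equation is given. These are the two points we have to address.

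We use three ideas from elsewhere. Homogeneous solutions built from cubic forms are a theme of the work of Nadirashvili, Tkachev and Vl\u{a}du\c{t} \cite{NTV}. Changing derivatives by fast one-dimensional oscillations is the basic step of convex integration \cite{Nash,MS}. The Alexandrov--Bakelman--Pucci estimate is the standard tool for handling non-divergence coefficients that converge only in measure \cite{CCKS}.

Section \ref{sec:defs} fixes notation and states the published results that we need. Section \ref{sec:main} contains the main theorem, its proof, and the consequence for null varieties. In section \ref{sec:ex} we discuss bodies of constant width and two situations in which uniqueness survives in all dimensions. A maximum principle on the sphere is proved in the appendix.

\section{Convex geometric and elliptic definitions}\label{sec:defs}

Let $n\geq2$ and $S=S^{n-1}$. All $L^p$ norms refer to surface measure on $S$. A \emph{tensor field} $X$ assigns to each $\om\in S$ a symmetric linear map $X(\om)$ of $\om^\perp$. We regard $X(\om)$ as an $n\times n$ matrix that annihilates $\om$, so that values at different points can be compared. Inverses, square roots, determinants and inequalities refer to $\om^\perp$. We write $I$ for the identity of $\om^\perp$ and $\norm{X}$ for the pointwise operator norm. The field is \emph{even} or \emph{odd} if $X(-\om)=X(\om)$ or $X(-\om)=-X(\om)$, respectively.

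\begin{definition}
For $u\in C^2(S)$, let $U$ be the extension of $u$ that is positively homogeneous of degree one, and put
\[
W[u]=D^2U|_S=\nabla^2u+uI ,
\]
where $\nabla$ is the covariant derivative on $S$.
\end{definition}

If $u$ is even or odd, so is $W[u]$. Also, $W[u]=0$ if and only if $u$ is the restriction of a linear function.

\begin{definition}
A convex body $K$ is of class $C^k_+$, $2\leq k\leq\infty$, if its boundary is $C^k$ and has positive Gauss curvature. Let $h_K$ be its support function and $\tau_K(\om)$ the Gauss curvature at the point with outer normal $\om$. The \emph{width} and the \emph{curvature ratio} of $K$ are
\[
w_K(\om)=h_K(\om)+h_K(-\om),\qquad \rho_K(\om)=\frac{\tau_K(-\om)}{\tau_K(\om)} .
\]
\end{definition}

A function $h$ is the support function of a $C^k_+$ body $K$ if and only if $h\in C^k(S)$ and $W[h]>0$. In that case the eigenvalues of $W[h]$ are the principal radii of curvature, and $\det W[h]=1/\tau_K$ \cite[\S2.5]{Schneider}. The boundary is real analytic exactly when $h$ is.

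\begin{theorem}[{\cite{Kob89}; see also \cite{Bianchi}}]\label{thm:Kob}
Let $K$ be of class $C^\infty_+$. The zeros of $z\mapsto\widehat{1_K}(z\om)$ with sufficiently large real part can be labelled $z^K_m(\om)$, with $m$ running through large integers, so that
\[
z_m^K(\om)=\frac{\pi(4m+n-1)}{2w_K(\om)}+i\,\frac{\log\rho_K(\om)}{2w_K(\om)}+O(1/m)
\]
uniformly in $\om\in S$.
\end{theorem}

\begin{definition}
A \emph{coefficient field} is a smooth, even, positive definite tensor field $a$. It is \emph{$\Lambda$-elliptic} if $\Lambda^{-1}I\leq a\leq\Lambda I$. We put
\[
\Lc_au=\tr(aW[u])=\tr(a\nabla^2u)+(\tr a)\,u .
\]
\end{definition}

The operator $\Lc_a$ and its formal adjoint $\Lc_a^*$ preserve parity. We use the following standard facts, for the maps $C^{2,1/2}\to C^{0,1/2}$ and $W^{2,2n}\to L^{2n}$ restricted to odd functions \cite[Chapters 6 and 9]{GT}.
\begin{itemize}
\item[(E1)] If $\mu>\max\tr a$, then $\mu-\Lc_a$ is an isomorphism.
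\item[(E2)] $\Lc_a$ is Fredholm of index zero, and its kernel consists of smooth functions. Its range consists of the odd functions that are $L^2$-orthogonal to all smooth odd solutions of $\Lc_a^*\psi=0$.
\item[(E3)] A solution of $\Lc_a^*\psi=0$ that vanishes on a nonempty open set vanishes on $S$ (Aronszajn \cite{Aron}).
\end{itemize}

\begin{theorem}[\cite{HNY}]\label{thm:HNY}
Let $(a_{ij})$ be bounded, measurable and uniformly elliptic on $\R^3$. If $U\in W^{2,2}_{\rm loc}(\R^3)$ is positively homogeneous of degree one and $\sum a_{ij}\partial_i\partial_jU=0$ almost everywhere, then $U$ is linear.
\end{theorem}

\section{The Main Theorem}\label{sec:main}

We begin by writing the problem as an equation on the sphere. Split a support function as $h_K=b+p$, with $b=w_K/2$ even and $p$ odd. Put $B=W[b]$. This field is even and positive definite, being the mean of $W[h_K](\om)$ and $W[h_K](-\om)$. The $C^2_+$ bodies of width $2b$ correspond to the odd functions $p\in C^2(S)$ in the convex set defined by
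\begin{equation}\label{adm}
\norm{A_p}<1\ \text{ on }S,\qquad\text{where } A_p=B^{-1/2}\,W[p]\,B^{-1/2}.
\end{equation}
Since $W[h_K](-\om)=B(\om)-W[p](\om)$, we have
\begin{equation}\label{Psi}
\log\rho_K=\Psi(p):=\log\det(B+W[p])-\log\det(B-W[p]).
\end{equation}
The function $\Psi(p)$ is odd. The derivative of $\Psi$ is $\Psi'(p)q=\tr(C_pW[q])$, where
\begin{equation}\label{Cp}
C_p=(B+W[p])^{-1}+(B-W[p])^{-1}=2B^{-1/2}(I-A_p^2)^{-1}B^{-1/2}.
\end{equation}
Thus $C_p$ is even and positive definite, and \eqref{Psi} is an elliptic equation for $p$.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{itemize}
\item[(a)] Let $n=2$ or $3$. Two $C^2_+$ bodies in $\R^n$ with the same width and the same curvature ratio are translates of each other.
\item[(b)] Let $n\geq4$, let $M\subset\R^n$ be an origin-symmetric body of class $C^\infty_+$, and let $\varepsilon>0$. There are non-congruent $C^\infty_+$ bodies $K$ and $K'$, within Hausdorff distance $\varepsilon$ of $M$, such that
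\[
w_K=w_{K'}=w_M\qquad\text{and}\qquad\rho_K=\rho_{K'}\quad\text{on }S.
\]
If $M$ is real analytic, then $K$ and $K'$ can be chosen real analytic.
\end{itemize}
\end{theorem}

\begin{remark}
Every $C^\infty_+$ body $K_0$ has the same width as the symmetric body $M=\frac12(K_0-K_0)$. So part (b) covers every width function of this class.

The proof rests on the fact that \eqref{Cp} depends only on the \emph{square} of $A_p$. If $p$ is tiny but the eigenvalues of $A_p$ switch sign rapidly, then the body is close to $M$, while $C_p$ can be close in measure to a very different smooth field.
\end{remark}

The low-dimensional case is short and shows where the dimension enters, so we treat it first.

\subsection{Proof of Theorem \ref{thm:main} in $\R^2$ and $\R^3$}

Let $b+p$ and $b+p+q$ be the two support functions. From $\Psi(p+q)=\Psi(p)$ we get
\begin{equation}\label{secant}
\tr(aW[q])=0,\qquad a=\int_0^1C_{p+\theta q}\,d\theta ,
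\end{equation}
where $a$ is continuous and positive definite. If $n=2$, these are scalars, so $W[q]=0$. If $n=3$, the homogeneous extension $Q$ of $q$ satisfies $|D^2Q(x)|\leq C/|x|$, and so lies in $W^{2,2}_{\rm loc}(\R^3)$. It solves the equation with coefficient matrix $a(\om)+\om\otimes\om$, where $\om=x/|x|$, and Theorem \ref{thm:HNY} applies. In both cases $q$ is linear, so the bodies are translates. \qed

\subsection{Proof of Theorem \ref{thm:main} in $\R^n$, $n\geq4$}

Fix $b=h_M$ and $B=W[b]$. Let $\Pi_3$ denote the orthogonal projection onto the spherical harmonics of degree three. We first find a linear operator with a suitable null solution.

\begin{lemma}\label{lem:cubic}
There are a coefficient field $a_0$ and a spherical harmonic $q_0$ of degree three such that
\[
\Lc_{a_0}q_0=0,\qquad \varphi:=\tr(B^{-1}W[q_0])\not\equiv0,\qquad B^{1/2}a_0B^{1/2}\geq4I .
\]
\end{lemma}

\begin{proof}
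Write points of $\R^n=\C\times\C\times\R^{n-4}$ as $(x_1,x_2,y)$. Let $P=\operatorname{Re}(x_1^2\overline{x_2})$, a harmonic cubic, and let $q=P|_S$. The homogeneous extension of $q$ is $P$ divided by the squared norm. Hence, for $\om=(x_1,x_2,y)\in S$ and $v\perp\om$,
\[
\langle W[q]v,v\rangle=D^2P(v,v)-2P|v|^2 .
\]
Since $\Delta P=0$ and $D^2P(\om,\om)=6P$, it follows that
\begin{equation}\label{trace}
\tr W[q]=-6P-2(n-1)P=-(2n+4)P .
\end{equation}

Put $\xi=|x_1|^2$ and consider the two odd tangent vector fields
\[
v_1=(x_1,0,0)-\xi\om,\qquad v_2=(2ix_1,3ix_2,0).
\]
For a vector $v=(u_1,u_2,u_3)$ we have $D^2P(v,v)=2\operatorname{Re}(u_1^2\overline{x_2}+2x_1u_1\overline{u_2})$. This gives
\begin{align*}
D^2P(v_1,v_1)&=(2-8\xi+6\xi^2)P,& |v_1|^2&=\xi-\xi^2,\\
D^2P(v_2,v_2)&=16P,& |v_2|^2&=4\xi+9|x_2|^2 .
\end{align*}
Therefore $\langle W[q]v_j,v_j\rangle=\mu_jP$, where
\[
\mu_1=2(1-\xi)(1-4\xi),\qquad \mu_2=16-8\xi-18|x_2|^2\geq10\xi-2 .
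\]
The last inequality uses $|x_2|^2\leq1-\xi$. So $\mu_1>0$ for $\xi<1/4$, and $\mu_2>0$ for $\xi>1/5$. Choose a smooth function $\beta(\xi)$ with values in $[0,1]$, equal to $1$ for $\xi\leq0.21$ and to $0$ for $\xi\geq0.24$. Then
\[
a=I+(2n+4)\Big(\frac{\beta}{\mu_1}\,v_1\otimes v_1+\frac{1-\beta}{\mu_2}\,v_2\otimes v_2\Big)
\]
is a coefficient field, and $\Lc_aq=0$ by \eqref{trace}.

Fix $\om_0$ with $P(\om_0)\neq0$. As $R$ ranges over the orthogonal maps fixing $\om_0$, the mean of $W[q\circ R](\om_0)=R^{T}W[q](\om_0)R$ is a nonzero multiple of $I$, again by \eqref{trace}. Hence $\tr(B^{-1}W[q\circ R])(\om_0)\neq0$ for some $R$. Take $q_0=q\circ R$ and $a_0(\om)=cR^Ta(R\om)R$, with $c$ a large constant.
\end{proof}

Next we introduce parameters that compensate for the cokernel of $\Lc_{a_0}$. Let $\Kc$ and $\Kc^*$ be the spaces of odd solutions of $\Lc_{a_0}u=0$ and $\Lc_{a_0}^*\psi=0$. By (E2) they have the same finite dimension $k$, and $q_0\in\Kc$.

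\begin{lemma}\label{lem:coker}
There are smooth even functions $\gamma_1,\dots,\gamma_k$ such that the odd functions $g_j=\gamma_j\varphi$ form a basis of a complement to the range of $\Lc_{a_0}$.
\end{lemma}

\begin{proof}
By (E2) it suffices to show that no nonzero $\psi\in\Kc^*$ is orthogonal to $\gamma\varphi$ for all smooth even $\gamma$. If $\psi$ has this property, take $\gamma=\varphi\psi$. Then $\varphi\psi=0$, so $\psi$ vanishes on the nonempty open set $\{\varphi\neq0\}$. By (E3), $\psi=0$.
\end{proof}

For $s\in\R^k$ write $s\cdot g=\sum s_jg_j$ and $s\cdot\gamma=\sum s_j\gamma_j$, and define
\begin{equation}\label{as}
a_s=a_0+(s\cdot\gamma)B^{-1},\qquad\text{so that}\qquad\Lc_{a_s}q_0=s\cdot g .
\end{equation}
Choose $r_0>0$ such that $|s\cdot\gamma|\leq1$ on $S$ for $|s|\leq r_0$. For such $s$,
\[
\tilde a_s:=B^{1/2}a_sB^{1/2}=\tilde a_0+(s\cdot\gamma)I\geq3I .
\]
Put $D_s=(I-2\tilde a_s^{-1})^{1/2}$. We record three properties. First,
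\begin{equation}\label{Ds}
a_s=2B^{-1/2}(I-D_s^2)^{-1}B^{-1/2}.
\end{equation}
Second, there is a constant $d<1$ with $\norm{D_s}\leq d$ on $S$ for all $|s|\leq r_0$. Third, an eigenbasis of $\tilde a_0(\om)$ is an eigenbasis of $D_s(\om)$ for every $s$.

Let $d_1=(1+d)/2$. By \eqref{Cp} we can fix $\Lambda$ so that $a_0$ is $\Lambda$-elliptic, and so that $C_p$ is $\Lambda$-elliptic for every smooth odd $p$ with $\norm{A_p}\leq d_1$.

Let $Y$ be the space of odd functions in $C^{2,1/2}(S)$ that are $L^2$-orthogonal to $\Kc$, and let $Z$ be the space of odd functions in $C^{0,1/2}(S)$. For a coefficient field $a$, define
\[
\Nc_a:Y\times\R^k\to Z,\qquad \Nc_a(v,t)=\Lc_av+t\cdot g .
\]
By (E2) this operator is Fredholm of index zero. The point of the next lemma is that its constants do not depend on the modulus of continuity of $a$.

\begin{lemma}\label{lem:stable}
There are $\eta,C_0>0$ with the following property. If $a$ is a $\Lambda$-elliptic coefficient field and $\norm{a-a_0}_{L^{2n}}\leq\eta$, then $\Nc_a$ is an isomorphism, and
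\begin{equation}\label{apriori}
\norm{v}_{L^\infty}+|t|\leq C_0\norm{\Nc_a(v,t)}_{L^n}\qquad\text{for all }(v,t)\in Y\times\R^k.
\end{equation}
\end{lemma}

\begin{proof}
Here $C$ denotes constants depending only on $n$, $\Lambda$, $a_0$ and the $g_j$. Let $f=\Nc_a(v,t)$, $E=\norm{v}_{L^\infty}+|t|$ and $\mu=3n\Lambda$. By (E1) there is an odd $u\in C^{2,1/2}$ with
\begin{equation}\label{u}
(\mu-\Lc_{a_0})u=\mu v+t\cdot g,\qquad\norm{u}_{W^{2,2n}}\leq CE .
\end{equation}
Since $(\mu-\Lc_a)v=\mu v+t\cdot g-f$, we have
\[
(\mu-\Lc_a)(v-u)=-f+(\Lc_a-\Lc_{a_0})u .
\]
Lemma \ref{lem:ABP} in the appendix and H\"older's inequality give
\begin{equation}\label{vu}
\norm{v-u}_{L^\infty}\leq C\norm{f}_{L^n}+C\eta E .
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\Kc$. As $\Pi v=0$, we have $\norm{\Pi u}_{L^\infty}\leq C\norm{u-v}_{L^\infty}$. Also, by \eqref{u},
\[
\Lc_{a_0}(u-\Pi u)+t\cdot g=\mu(u-v).
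\]
By (E2) and Lemma \ref{lem:coker}, the map $(u',t)\mapsto\Lc_{a_0}u'+t\cdot g$, with $u'\in W^{2,2n}$ odd and orthogonal to $\Kc$, is an isomorphism onto the odd functions in $L^{2n}$. Sobolev embedding now gives $\norm{u-\Pi u}_{L^\infty}+|t|\leq C\norm{u-v}_{L^\infty}$. Altogether $E\leq C\norm{u-v}_{L^\infty}$.

Combining this with \eqref{vu} proves \eqref{apriori} if $\eta$ is small. In particular $\Nc_a$ is injective. Having index zero, it is an isomorphism.
\end{proof}

Fix $0<r\leq r_0$ such that $\norm{a_s-a_0}_{L^{2n}}\leq\eta/2$ on the ball $\Sigma=\{s\in\R^k:|s|\leq r\}$. We now realize the whole family $a_s$, approximately, by linearizations of $\Psi$.

\begin{lemma}\label{lem:osc}
For every $\delta>0$ there is a continuous map $s\mapsto p_s$, from $\Sigma$ into a finite-dimensional space of odd polynomials restricted to $S$, such that for all $s\in\Sigma$
\[
\norm{p_s}_{L^\infty}\leq\delta,\qquad\Pi_3p_s=0,\qquad\norm{A_{p_s}}\leq d_1\text{ on }S,\qquad\norm{C_{p_s}-a_s}_{L^{2n}}\leq\delta .
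\]
\end{lemma}

\begin{proof}
We use a small number $\kappa>0$ and then a large number $N$. Terms $O(\kappa)$ have constants independent of $\kappa$, $N$ and $s$. Terms $o(1)$ tend to zero as $N\to\infty$ with $\kappa$ fixed, uniformly in $s$ and $\om$.

By Vitali's covering theorem, choose finitely many disjoint open caps $U_l$ in an open hemisphere, with centres $\om_l$ and radii at most $\kappa$, such that the caps $\pm U_l$ cover $S$ up to a set of measure at most $\kappa$. Choose $\chi_l\in C_c^\infty(U_l)$ with $0\leq\chi_l\leq1$ and $\int_{U_l}(1-\chi_l^2)\leq\kappa|U_l|$. Choose also a smooth periodic function $\sigma$ on $\R$ such that $|\sigma''|\leq1$ and the mean of $1-(\sigma'')^2$ is at most $\kappa$. For this, take $\sigma''$ to be a smoothed square wave of mean zero.

Fix $l$. Let $e_1,\dots,e_{n-1}$ be an orthonormal eigenbasis of $\tilde a_0(\om_l)$. Then
\[
D_s(\om_l)=\sum_{i=1}^{n-1}\nu_i(s)\,e_i\otimes e_i ,
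\]
where the $\nu_i(s)\in[0,d]$ are continuous in $s$. Put $\theta_i(\om)=\langle B(\om_l)^{1/2}e_i,\om\rangle$, and define
\[
p^0_s=N^{-2}\chi_l\sum_{i=1}^{n-1}\nu_i(s)\,\sigma(N\theta_i)\quad\text{on }U_l .
\]
Do this for each $l$, extend to the caps $-U_l$ as an odd function, and put $p_s^0=0$ elsewhere. The map $s\mapsto p^0_s$ is continuous into $C^2(S)$, and $\norm{p_s^0}_{L^\infty}=o(1)$. On $U_l$,
\[
W[p^0_s]=\chi_l\sum_i\nu_i(s)\,\sigma''(N\theta_i)\,\nabla\theta_i\otimes\nabla\theta_i+o(1).
\]
We have $B^{-1/2}\nabla\theta_i=e_i$ at $\om_l$, and so $B^{-1/2}\nabla\theta_i=e_i+O(\kappa)$ on $U_l$. Hence
\begin{equation}\label{Aosc}
A_{p^0_s}=\chi_l\sum_i\nu_i(s)\,\sigma''(N\theta_i)\,e_i\otimes e_i+O(\kappa)+o(1)\quad\text{on }U_l .
\end{equation}
As the $e_i$ are orthonormal, it follows that
\begin{equation}\label{sup}
\norm{A_{p^0_s}}\leq d+O(\kappa)+o(1)\quad\text{on }S.
\end{equation}
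The fields $D_s^2$ are Lipschitz in $\om$, uniformly in $s$. So squaring \eqref{Aosc} gives, on $U_l$,
\[
\big\|A_{p^0_s}^2-D_s^2\big\|\leq\sum_i\Big[(1-\chi_l^2)+\big(1-\sigma''(N\theta_i)^2\big)\Big]+O(\kappa)+o(1).
\]
Each $\theta_i$ is a nonzero linear function, so it pushes surface measure forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma,
\[
\int_{U_l}\big(1-\sigma''(N\theta_i)^2\big)\leq\kappa|U_l|+o(1).
\]
The field $A_{p_s^0}^2-D_s^2$ is even, and it has norm at most $1$ outside the caps. Summing over $l$, we obtain
\begin{equation}\label{L1}
\big\|A_{p^0_s}^2-D_s^2\big\|_{L^1}=O(\kappa)+o(1).
\end{equation}

It remains to pass to polynomials. Let $J_m$ be the integral operator on $S$ with kernel $c_m(1+\langle\om,\om'\rangle)^m$, normalized so that $J_m1=1$. It maps into polynomials of degree at most $m$ and commutes with $O(n)$. Therefore it preserves parity, and $J_mu\to u$ in $C^2$ uniformly for $u$ in a compact subset of $C^2(S)$. Put
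\[
p_s=J_mp_s^0-\Pi_3J_mp_s^0 ,
\]
where $m=m(\kappa,N)$ is so large that $\norm{J_mp^0_s-p^0_s}_{C^2}\leq1/N$ on $\Sigma$. Since $\Pi_3$ has finite rank, $\norm{\Pi_3J_mp_s^0}_{C^2}\leq C\norm{p_s^0}_{L^\infty}=o(1)$. Thus \eqref{sup} and \eqref{L1} also hold for $p_s$, and $\norm{p_s}_{L^\infty}=o(1)$.

If $\kappa$ is small and $N$ is large, then $\norm{A_{p_s}}\leq d_1$. By \eqref{Cp}, \eqref{Ds} and the resolvent identity, we then have
\[
\norm{C_{p_s}-a_s}\leq C\big\|A_{p_s}^2-D_s^2\big\|
\]
pointwise, with $C$ depending only on $B$ and $d$. The right side is uniformly bounded and is small in $L^1$, so it is small in $L^{2n}$. Choosing first $\kappa$ and then $N$ proves the lemma.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}(b)]
Apply Lemma \ref{lem:osc} with $\delta\leq\eta/2$, and write $c_s=C_{p_s}$. Each $c_s$ is a $\Lambda$-elliptic coefficient field with $\norm{c_s-a_0}_{L^{2n}}\leq\eta$. By Lemma \ref{lem:stable} there is a unique $(v_s,t_s)\in Y\times\R^k$ with
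\[
\Nc_{c_s}(v_s,t_s)=-\Lc_{c_s}q_0 .
\]
By \eqref{as}, $\Nc_{c_s}(v_s,t_s+s)=(\Lc_{a_s}-\Lc_{c_s})q_0$. So \eqref{apriori} gives
\begin{equation}\label{ts}
|t_s+s|\leq C_1\delta\qquad(s\in\Sigma),
\end{equation}
where $C_1$ does not depend on $\delta$. We now fix $\delta$ so small that also $C_1\delta\leq r/2$ and $\delta\leq\varepsilon/2$. From here on, constants may depend on the family $p_s$.

The operators $\Nc_{c_s}$ are invertible and depend continuously on $s$ in operator norm, and $\Sigma$ is compact. So their inverses are continuous in $s$ and uniformly bounded from $Z$ to $Y\times\R^k$. In particular $(v_s,t_s)$ is continuous in $s$.

The map $\Psi$ is smooth from the open set of odd $p\in C^{2,1/2}$ satisfying \eqref{adm} into $Z$. Its derivatives of order at most three are bounded on a uniform neighbourhood of the compact set $\{p_s:s\in\Sigma\}$. Hence, for odd $q$ in a given bounded subset of $C^{2,1/2}$ and for small $\lambda>0$,
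\begin{equation}\label{taylor}
\Psi(p_s+\lambda q)-\Psi(p_s)=\lambda\Lc_{c_s}q+\lambda^2R(\lambda,s,q),
\end{equation}
where
\[
R(\lambda,s,q)=\int_0^1(1-\theta)\,\Psi''(p_s+\theta\lambda q)(q,q)\,d\theta
\]
is continuous, bounded in $Z$, and Lipschitz in $q$, uniformly in $\lambda$ and $s$.

Give $Y\times\R^k$ the norm $\norm{v}_{C^{2,1/2}}+|t|$, and consider the equation
\begin{equation}\label{fix}
(v,t)=(v_s,t_s)-\lambda\,\Nc_{c_s}^{-1}R(\lambda,s,q_0+v).
\end{equation}
If $\lambda>0$ is small, then for every $s\in\Sigma$ the right side is a contraction of the closed ball of radius $r/2$ about $(v_s,t_s)$, with Lipschitz constant at most $1/2$. Its fixed point $(v(s),t(s))$ is continuous in $s$. Applying $\Nc_{c_s}$ to \eqref{fix} and using \eqref{taylor}, we find
\begin{equation}\label{almost}
\Psi\big(p_s+\lambda(q_0+v(s))\big)-\Psi(p_s)=-\lambda\,t(s)\cdot g .
\end{equation}
By \eqref{ts}, $|s+t(s)|\leq r$. So $s\mapsto s+t(s)$ maps $\Sigma$ continuously into itself, and Brouwer's theorem gives a point $s_*$ with $t(s_*)=0$.

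Put $p=p_{s_*}$ and $p'=p+\lambda(q_0+v(s_*))$. The functions $v(s)$ are bounded in $C^{2,1/2}$ independently of $\lambda$. Therefore, if $\lambda$ is small enough, both $p$ and $p'$ satisfy \eqref{adm} and have supremum norm less than $\varepsilon$. Let $K$ and $K'$ be the bodies with support functions $b+p$ and $b+p'$. They have width $w_M$ and lie within distance $\varepsilon$ of $M$. By \eqref{Psi} and \eqref{almost}, $\rho_K=\rho_{K'}$.

The function $p$ is a polynomial, and $p'\in C^{2,1/2}$ solves the elliptic equation $\Psi(p')=\Psi(p)$. Hence $p'$ is smooth \cite[Lemma 17.16]{GT}. If $b$ is real analytic, then so are the equation and its right side, and so is $p'$ by Morrey's theorem \cite{Morrey}.

Finally, the condition $\Pi_3h=0$ is unchanged when a body is moved by an isometry. Indeed, a translation adds a linear function to $h$, and $\Pi_3$ commutes with $O(n)$. We have $\Pi_3h_K=0$, since $b$ is even and $\Pi_3p=0$. On the other hand $v(s_*)$ is orthogonal to $\Kc$, which contains $q_0$, so
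\[
\int_Sh_{K'}\,q_0=\lambda\int_Sq_0^2\neq0 .
\]
Thus $\Pi_3h_{K'}\neq0$, and $K$ and $K'$ are not congruent.
\end{proof}

\subsection{Asymptotics of the null variety}

We now restate the theorem in terms of the zeros $z_m^K(\om)$ of Theorem \ref{thm:Kob}.

\begin{corollary}\label{cor:zeros}
If $n\leq3$, two $C^\infty_+$ bodies $K,K'$ with $z_m^K(\om)-z_m^{K'}(\om)\to0$ for every $\om$ are translates. If $n\geq4$, there are non-congruent real analytic bodies $K,K'$ of class $C^\infty_+$ and of constant width such that
\[
\sup_{\om\in S}\big|z_m^K(\om)-z_m^{K'}(\om)\big|=O(1/m).
\]
\end{corollary}

\begin{proof}
Suppose the differences tend to zero. In Theorem \ref{thm:Kob} the real parts give $w_K=w_{K'}$, and the imaginary parts then give $\rho_K=\rho_{K'}$. Conversely, these two equalities give the bound $O(1/m)$. Now apply Theorem \ref{thm:main}, taking $M$ to be a ball in part (b).
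\end{proof}

\section{Examples}\label{sec:ex}

The examples below show what the theorem says in a classical special case, and which hypotheses restore uniqueness when $n\geq4$.

\begin{example}[Constant width: uniqueness fails]
Let $M$ be the unit ball, so that $B=I$. If a body of constant width $2$ has principal radii $r_1,\dots,r_{n-1}\in(0,2)$ at $\om$, then its radii at $-\om$ are $2-r_j$. Hence
\[
\rho_K=\prod_{j=1}^{n-1}\frac{r_j}{2-r_j}.
\]
This is a symmetric function of the radii, strictly increasing in each. By Theorem \ref{thm:main}(b), prescribing it as a function of the normal does not determine the body when $n\geq4$. So Alexandrov's uniqueness theorem has no analogue for this function in these dimensions, even among real analytic bodies of a fixed constant width.
\end{example}

\begin{example}[Symmetric bodies: uniqueness holds]
Let $K$ be centrally symmetric and of class $C^2_+$, and let $K'$ be a $C^2_+$ body with the same data. Then $\rho_{K'}=1$, so $K'$ and $-K'$ have the same Gauss curvature as a function of the normal. By Minkowski's uniqueness theorem \cite[\S8.1]{Schneider}, $K'$ is centrally symmetric. Having the same width, it is a translate of $K$. In particular, neither body in Theorem \ref{thm:main}(b) is symmetric.
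\end{example}

\begin{example}[Nearly symmetric bodies: uniqueness holds]
The Hausdorff distance in Theorem \ref{thm:main}(b) cannot be replaced by the $C^2$ distance of support functions. By Hilbert's theorem on the linearized Minkowski problem (see \cite{CY}), the kernel of $\Lc_{B^{-1}}$ consists of the linear functions. The elliptic $L^2$ estimate therefore gives
\[
\norm{W[q]}_{L^2}\leq C\norm{\Lc_{B^{-1}}q}_{L^2}.
\]
Suppose that $\Psi(p+q)=\Psi(p)$ and $\norm{A_p},\norm{A_{p+q}}\leq\beta\leq1/2$. By \eqref{Cp}, the field $a$ in \eqref{secant} satisfies $\norm{a-2B^{-1}}\leq C\beta^2$. Then $\norm{W[q]}_{L^2}\leq C\beta^2\norm{W[q]}_{L^2}$, and $q$ is linear if $\beta$ is small enough in terms of $M$.
\end{example}

\section{Conclusions and further work}

We have shown that the width and the antipodal curvature ratio determine a smooth, positively curved convex body up to translation exactly when $n\leq3$. For $n\geq4$ non-congruent pairs exist for every width function. Consequently Kobayashi's planar argument, which uses only these two functions, does not extend to $n\geq4$.

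Our result concerns the asymptotic problem only. We do not claim that the bodies constructed here have the same null variety, and the theorem says nothing against recovery from the exact zero set. It would be interesting to know whether finitely many further terms in the expansion of $z_m^K$ restore uniqueness. Each further term adds an equation of higher order, and our finite-dimensional correction does not handle such overdetermined systems.

\appendix
\section{A maximum principle on the sphere}

Here we derive the estimate used in Lemma \ref{lem:stable} from the Alexandrov--Bakelman--Pucci estimate \cite[Theorem 9.1]{GT}. We use that estimate in the following form. Let $G\subset\R^m$ be bounded and open, and let $w\in C^2(G)\cap C(\overline G)$ vanish on $\partial G$ and satisfy $\sum a_{ij}\partial_i\partial_jw+\sum b_i\partial_iw\geq-|f|$ in $G$. Then $\sup_Gw\leq C\norm{f}_{L^m(G)}$. The constant depends only on $m$, the ellipticity constants, and upper bounds for $|b_i|$ and the diameter of $G$.

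\begin{lemma}\label{lem:ABP}
Let $a$ be a $\Lambda$-elliptic coefficient field and let $\mu=3n\Lambda$. Then
\[
\norm{u}_{L^\infty}\leq C\norm{(\mu-\Lc_a)u}_{L^n}\qquad\text{for all }u\in C^2(S),
\]
where $C$ depends only on $n$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $f=(\mu-\Lc_a)u$. We may assume $u\not\equiv0$. Replacing $u$ by $-u$ if necessary, suppose that $H=\norm{u}_{L^\infty}=u(\om_0)$. Put
\[
\psi(\om)=1-\langle\om,\om_0\rangle,\qquad w=u-H\psi-H/2,\qquad G=\{w>0\}.
\]
Then $w(\om_0)=H/2$ and $w=0$ on $\partial G$. On $G$ we have $u>H/2$ and $\psi<1/2$, so $G$ lies in the cap $\{\langle\om,\om_0\rangle>1/2\}$. Since $\nabla^2\psi=\langle\om,\om_0\rangle I$ and $\tr a\leq n\Lambda$, on $G$ we have
\[
\tr(a\nabla^2w)=(\mu-\tr a)u-f-H\tr(a\nabla^2\psi)\geq2n\Lambda\cdot\frac H2-|f|-n\Lambda H=-|f| .
\]
Use orthogonal projection onto $\om_0^\perp$ as coordinates on the cap. In these coordinates $\tr(a\nabla^2\,\cdot\,)$ is uniformly elliptic with bounded first-order coefficients, and the bounds depend only on $n$ and $\Lambda$. The estimate above, with $m=n-1$, gives $H/2\leq C\norm{f}_{L^{n-1}}\leq C'\norm{f}_{L^n}$.
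\end{proof}

\end{document}
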